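# A POINTWISE PROOF OF THE HARDY–LITTLEWOOD–SOBOLEV THEOREM FOR NON-DOUBLING MEASURES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. García-Cuerva and Gatto showed that the Hardy–Littlewood–Sobolev theorem holds on any metric space with a measure that gives each ball of radius $r$ mass at most a constant times $r^n$. We prove their theorem by integrating one elementary inequality between three numbers. The argument needs no interpolation, no maximal function and no decomposition of the functions into level sets. It covers the whole range of exponents, and the weak-type endpoint follows from the same preliminary lemma.

## 1. INTRODUCTION

The theorem of Hardy and Littlewood [HL] and Sobolev [So] says that convolution with $|x|^{\alpha-n}$ takes $L^p(\mathbb R^n)$ into $L^q(\mathbb R^n)$ when $1<p<n/\alpha$ and $1/q=1/p-\alpha/n$. Very little of the euclidean structure is involved. García-Cuerva and Gatto [GG, Theorem 3.2 and Corollary 3.3] proved the same result, with a weak-type estimate at $p=1$, for any Borel measure on a metric space such that

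$$\mu(B(x,r))\le A r^n \tag{1.1}$$

for all balls. This is the theorem that we reprove. The further results of [GG], on Lipschitz and $BMO$ spaces, are not treated here.

There are three familiar routes to such a theorem. The one taken in [GG] follows Stein [St]: a weak-type estimate is proved for every $p$, and the off-diagonal Marcinkiewicz theorem is then applied. It works for kernels on abstract measure spaces [F, Theorem 6.36]. The second is Hedberg's inequality [He], used for non-doubling measures in [KM], [GM] and [IN]. It rests on the $L^p$ boundedness of a suitable maximal operator, hence on a covering lemma and interpolation.

The third route, that of Lieb and Loss [LL, Theorem 4.3], is the most elementary and the closest to ours. They expand two functions $f,g$ and the kernel into level sets, and estimate each triple of level sets by discarding one of the three. After integrating out the level of the kernel, they split the remaining integral by comparing powers of the levels of $f$ and $g$, and finish with Hölder's inequality.

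The three-way alternative and the comparison of powers thus come from [LL]. Our contribution is to apply them directly to the *values* of the functions. At each pair of points we ask which of

$$f(y)^p,\qquad g(x)^{q'},\qquad d(x,y)^{-n}$$

is the smallest. In the last case the integrand is at most $f(y)^pg(x)^{q'}$, as in the usual proof of Young's convolution inequality. In each of the other two cases one function drops out, and what remains is an integral of powers of the distance. The level sets of $f$ and $g$, and the work of recovering norms from them, disappear. We have not found this pointwise argument in the literature.

In section 2 we estimate two integrals of the distance. In section 3 we prove the theorem, and recall from [GG] why (1.1) is necessary. Section 4 settles a question of measurability which arises only in non-separable spaces.

## 2. THE SETTING. TWO BASIC INTEGRALS

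We fix a metric space $(\mathbb X,d)$, real numbers $0<\alpha<n$, and a Borel measure $\mu$ satisfying (1.1). We write

$$\theta=\alpha/n\in\,]0,1[,$$

and denote by $p'$ the exponent conjugate to $p$. Replacing $d$ by $A^{1/n}d$, we assume in the proofs that $A=1$. By (1.1), $\mu$ is $\sigma$-finite and points have measure zero, so the point $y=x$ is omitted from all integrals.

In order to use Tonelli's theorem, we suppose until section 4 that $d$ is measurable for the product $\sigma$-algebra. This is automatic if $\mathbb X$ is separable.

The first lemma is a standard form of the bathtub principle.

**Lemma 2.1.** *If $\varphi:\,]0,\infty[\,\to[0,\infty[$ is non-increasing, $E$ is a Borel set and $x\in\mathbb X$, then*

$$\int_E\varphi\big(d(x,y)^n\big)\,d\mu(y)\le\int_0^{\mu(E)}\varphi(t)\,dt .$$

**Proof.** For $\lambda>0$, the set $\{\varphi>\lambda\}$ is an interval with endpoints $0$ and some $\ell\in[0,\infty]$. By (1.1),

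$$\mu\{y\in E:\varphi(d(x,y)^n)>\lambda\}\le\min(\mu(E),\ell)=\big|\{0<t<\mu(E):\varphi(t)>\lambda\}\big| .$$

Integrate in $\lambda$. $\square$

**Lemma 2.2.** *For $x\in\mathbb X$, a Borel set $E$, and numbers $a\ge0$, $u>\theta$, we have*

$$\int_E\frac{d\mu(y)}{d(x,y)^{n-\alpha}}\le\frac{\mu(E)^\theta}{\theta}, \tag{2.1}$$

$$\int_{\mathbb X}\frac{\min\big(a,\,d(x,y)^{-n}\big)^u}{d(x,y)^{n-\alpha}}\,d\mu(y)\le\Big(\frac1\theta+\frac1{u-\theta}\Big)a^{u-\theta}. \tag{2.2}$$

**Proof.** For (2.1), take $\varphi(t)=t^{\theta-1}$. For (2.2), we may suppose $a>0$. Take $\varphi(t)=t^{\theta-1}\min(a,1/t)^u$, whose integral over $]0,\infty[$ is

$$a^u\int_0^{1/a}t^{\theta-1}\,dt+\int_{1/a}^\infty t^{\theta-u-1}\,dt=\frac{a^{u-\theta}}{\theta}+\frac{a^{u-\theta}}{u-\theta}.\qquad\square$$

## 3. THE HARDY–LITTLEWOOD–SOBOLEV THEOREM

**Definition 3.1.** The fractional integral of order $\alpha$ of a Borel function $f$ is

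$$I_\alpha f(x)=\int_{\mathbb X}\frac{f(y)}{d(x,y)^{n-\alpha}}\,d\mu(y).$$

For $f\ge0$ this function takes values in $[0,\infty]$, and it is lower semicontinuous by Fatou's lemma. It is enough to prove the next two theorems for such $f$. Applied to $|f|$, they show that the integral converges absolutely almost everywhere, and then $|I_\alpha f|\le I_\alpha|f|$. The constants $C$ depend only on $A,n,\alpha$ and $p$.

**Theorem 3.2.** *If $1<p<n/\alpha$ and $1/q=1/p-\alpha/n$, then*

$$\|I_\alpha f\|_{L^q(\mu)}\le C\,\|f\|_{L^p(\mu)}. \tag{3.1}$$

**Proof.** By duality, it suffices to bound $\int g\,I_\alpha f\,d\mu$ for finite-valued $f,g\ge0$ with $\|f\|_{L^p(\mu)}=\|g\|_{L^{q'}(\mu)}=1$. For $x\ne y$, put

$$a=f(y)^p,\qquad b=g(x)^{q'},\qquad c=d(x,y)^{-n}.$$

Then

$$\frac{f(y)\,g(x)}{d(x,y)^{n-\alpha}}\;\le\; ab\;+\;f(y)\,\frac{\min(a,c)^{1/q'}}{d(x,y)^{n-\alpha}}\;+\;g(x)\,\frac{\min(b,c)^{1/p}}{d(x,y)^{n-\alpha}}. \tag{3.2}$$

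To see this, consider the smallest of $a,b,c$.

- If it is $c$, then $1-\theta=1/p'+1/q$ gives $d(x,y)^{\alpha-n}=c^{1/p'}c^{1/q}\le a^{1/p'}b^{1/q}$, so the left side is at most $ab$.
- If it is $b$, then $g(x)\le\min(a,c)^{1/q'}$, so the left side is at most the second term.
- If it is $a$, then $f(y)\le\min(b,c)^{1/p}$, so the left side is at most the third term.

Now integrate (3.2) over $\mathbb X\times\mathbb X$. The first term gives $1$.

Integrate the second term first in $x$, on which $a$ does not depend. Since $1/q'-\theta=1/p'>0$, inequality (2.2) bounds the result by

$$(1/\theta+p')\,f(y)\,a^{1/p'}=(1/\theta+p')\,f(y)^p .$$

Integrate the third term first in $y$. Since $1/p-\theta=1/q>0$, inequality (2.2) bounds the result by

$$(1/\theta+q)\,g(x)\,b^{1/q}=(1/\theta+q)\,g(x)^{q'} .$$

As $f^p$ and $g^{q'}$ have integral $1$, we conclude that

$$\int_{\mathbb X} g\,I_\alpha f\,d\mu\le 1+\frac{2}{\theta}+p'+q.\qquad\square$$

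**Theorem 3.3.** *If $1\le p<n/\alpha$ and $1/q=1/p-\alpha/n$, then for every $\lambda>0$*

$$\mu\{x\in\mathbb X:|I_\alpha f(x)|>\lambda\}\le\Big(\frac{C\,\|f\|_{L^p(\mu)}}{\lambda}\Big)^q. \tag{3.3}$$

**Proof.** For $p>1$, apply Chebyshev's inequality to (3.1). For $p=1$ we use the customary test against a set. Let $E$ be the intersection of $\{I_\alpha f>\lambda\}$ with a ball, so that $\mu(E)<\infty$. By Tonelli's theorem and (2.1),

$$\lambda\,\mu(E)\le\int_E I_\alpha f\,d\mu=\int_{\mathbb X} f\,I_\alpha\chi_E\,d\mu\le\frac{\mu(E)^\theta}{\theta}\,\|f\|_{L^1(\mu)} .$$

Since $1-\theta=1/q$, this says that $\mu(E)\le\big(\|f\|_{L^1(\mu)}/(\theta\lambda)\big)^q$. Let the ball increase to $\mathbb X$. $\square$

By domination, both estimates pass to the operators $K_\alpha$ of [GG], whose kernels are bounded in modulus by a multiple of $d(x,y)^{\alpha-n}$.

We close the section with the converse, which is [GG, Theorem 3.4]. The proof is the one given there.

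**Theorem 3.4.** *Let $\mu$ be any Borel measure which is finite on balls and vanishes on points. If (3.1) or (3.3) holds for some $p$ in the stated range, then (1.1) holds for some $A$.*

**Proof.** Since (3.1) implies (3.3), assume the latter. Let $B$ be a ball of radius $r$ with $\mu(B)>0$. On $B$ we have $I_\alpha\chi_B>\lambda:=(3r)^{\alpha-n}\mu(B)$. Hence $\lambda\,\mu(B)^{1/q}\le C\mu(B)^{1/p}$, that is, $\mu(B)^{1-\theta}\le C(3r)^{n(1-\theta)}$. $\square$

## 4. NON-SEPARABLE SPACES

The theorem is stated in [GG] without separability, and Tonelli's theorem is applied there without comment. In that generality $d$ need not be measurable for the product $\sigma$-algebra. The following lemma removes the difficulty. We may suppose that $\mu\neq0$.

**Lemma 4.1.** *There is a symmetric, product-measurable function $D\ge d$ on $\mathbb X\times\mathbb X$ such that, for each $x$, we have $D(x,y)\le5\,d(x,y)$ for almost every $y$.*

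**Proof.** For each rational $r>0$, choose a maximal disjoint family of balls of radius $r$ and positive measure. These families are countable because $\mu$ is $\sigma$-finite. Let $Z$ be the countable, non-empty set of all their centers, and put

$$D(x,y)=\inf_{z\in Z}\big(d(x,z)+d(z,y)\big).$$

This function is symmetric and product-measurable, and

$$d(x,y)\le D(x,y)\le d(x,y)+2\,d(x,Z).$$

If $r$ is rational and $\mu(B(x,r))>0$, then $B(x,r)$ meets a chosen ball of radius $r$, so $d(x,Z)<2r$. Therefore $\{y:d(x,y)<d(x,Z)/2\}$ is a countable union of null balls. Outside this set, $D(x,y)\le5\,d(x,y)$. $\square$

The proofs of Lemmas 2.1 and 2.2 and of Theorems 3.2 and 3.3 never use the triangle inequality. They need only that $d$ is symmetric, product-measurable and positive off the diagonal, and that $\mu\{y:d(x,y)<r\}\le r^n$. The function $D$ has all these properties, so both theorems hold for the kernel $D^{\alpha-n}$. For $f\ge0$ and every $x$,

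$$I_\alpha f(x)\le5^{n-\alpha}\int_{\mathbb X}\frac{f(y)}{D(x,y)^{n-\alpha}}\,d\mu(y).$$

Thus Theorems 3.2 and 3.3 hold on every metric space with a measure satisfying (1.1).

## REFERENCES

[F] G. B. Folland, *Real Analysis*, 2nd ed., Wiley, 1999.

[GG] J. García-Cuerva and A. E. Gatto, *Boundedness properties of fractional integral operators associated to non-doubling measures*, Studia Math. 162 (2004), 245–261; arXiv:math/0212323.

[GM] J. García-Cuerva and J. M. Martell, *Two-weight norm inequalities for maximal operators and fractional integrals on non-homogeneous spaces*, Indiana Univ. Math. J. 50 (2001), 1241–1280.

[HL] G. H. Hardy and J. E. Littlewood, *Some properties of fractional integrals. I*, Math. Z. 27 (1928), 565–606.

[He] L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.

[IN] B. Iaffei and L. Nitti, *Riesz type potentials in the framework of quasi-metric spaces equipped with upper doubling measures*, arXiv:1309.3755.

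[KM] V. Kokilashvili and A. Meskhi, *Fractional integrals on measure spaces*, Fract. Calc. Appl. Anal. 4 (2001), 1–24.

[LL] E. H. Lieb and M. Loss, *Analysis*, 2nd ed., Graduate Studies in Mathematics 14, Amer. Math. Soc., 2001.

[So] S. L. Sobolev, *On a theorem of functional analysis*, Mat. Sb. 4(46) (1938), 471–497.

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton Univ. Press, 1970.
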